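\documentclass[oneside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\parit}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\qeds}{\qed\par\medskip}

\begin{document}

\title{Surrounding flats by positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any compact manifold of curvature $\ge\kappa$ is a totally geodesic submanifold of a (noncomplete) manifold in which all the remaining planes have curvature $>\kappa$.
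In particular, the set of points where nonnegative curvature fails to be positive can be a single flat torus of any dimension $\ge2$.
For the two-torus codimension two suffices; this answers a question of Burago and Kleiner.
\end{abstract}

\section{Introduction}

Denote by $T^m$ an $m$-dimensional flat torus and by $D^l$ an open disc centered at $0\in\RR^l$.
Curvature always means sectional curvature.

Burago and Kleiner asked whether $T^2\times D^2$ carries a metric in which the central torus is a flat, while the curvature is positive away from it.
Here a \emph{flat} is a totally geodesic submanifold of zero curvature.
The question is recorded by Panov and Petrunin in \cite[Section 5]{PP}.
It motivated their work on the spreading of zero curvature, and they propose it as a way to understand almost positively curved manifolds.

The answer is yes.

\begin{theorem}\label{thm:torus}
For any $l\ge2$ there is a real-analytic metric on $T^2\times D^l$ such that $T^2\times\{0\}$ is a totally geodesic isometric copy of $T^2$, and every plane not tangent to it has positive curvature.
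\end{theorem}

It turns out that neither the dimension nor the flatness of the torus matters, provided that the codimension is large.

\begin{maintheorem}\label{thm:main}
Let $M$ be a compact Riemannian manifold of dimension $m\ge2$ and curvature $\ge\kappa$, possibly with boundary.
Then for some $l\le16m^3$ there is a smooth metric on $M\times D^l$ such that
\begin{enumerate}
\item $M\times\{0\}$ is a totally geodesic isometric copy of $M$;
\item every plane not tangent to $M\times\{0\}$ has curvature $>\kappa$;
\item for some $c>0$, the curvature at any point $(p,x)$ is at least $\kappa+c|x|^2$.
\end{enumerate}
\end{maintheorem}

In other words, whatever planes of curvature $\kappa$ are tangent to a totally geodesic submanifold, locally they force no other plane of curvature $\kappa$.
Here is a special case.

\begin{corollary}
For any $m\ge2$ there is a nonnegatively curved manifold with a flat $T^m$ of positive codimension such that all planes of zero curvature are tangent to this flat.
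\end{corollary}

\parbf{Remarks.}
\begin{itemize}
\item The bound $l\ge2$ in Theorem~\ref{thm:torus} is optimal.
For $l=1$ the equidistant tori have semidefinite second fundamental form, so positive ambient curvature would contradict the Gauss--Bonnet formula; compare \cite[Proposition 1.1]{burago}.
\item Nothing is assumed about the set of planes of curvature $\kappa$ in $M$.
For example, $M$ can be a compact symmetric space of higher rank with $\kappa=0$, or the unit sphere with $\kappa=1$.
\item If $M$ is closed and $\kappa\ge0$, the metric on $M\times D^l$ cannot be complete.
Otherwise, by \cite{perelman}, it would be diffeomorphic to a Euclidean space.
\item For $\kappa<0$, and for upper curvature bounds, a warped product does the job.
For a flat torus and $\kappa=0$ the normal connection has to be curved; see Proposition~\ref{prop:normal}.
\end{itemize}

In Section~\ref{sec:models} we reduce both theorems to the positivity of a quadratic form built from the 2-jet of a metric along a flat.
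We start with the 2-jet of a product of round spheres along the product of their equators.
Then we add products of Killing forms of different spheres with slowly rotating coefficients; we call these terms \emph{links}.
A link creates positive curvature for the displacements in one sphere and costs nothing in the other.
For Theorem~\ref{thm:torus} it is enough to let two spheres help each other.
In higher dimensions the links interact, and the interaction has the same order as the gain.
A quaternionic twist makes the gain win; in the end this comes down to the inequality $\sqrt5<2\sqrt2$.

\subsection*{Related results.}

\parit{Small zero sets.}
Closed manifolds with positive curvature almost everywhere were constructed by Petersen and Wilhelm \cite{PW} and by Wilking \cite{wilking}.
In these examples the planes of zero curvature come in large families.

The result closest to ours is due to Liu and Qian \cite{LQ}.
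They construct a nonnegatively curved metric on the closed 6-manifold $L(5,2)\times\mathbb S^3$ whose planes of zero curvature are exactly the tangent planes of three flat two-tori, one of which meets the other two.
Burago \cite{burago} found a flat two-torus in a nonnegatively curved $\mathbb S^2\times\mathbb S^2$ with no other embedded flat tori nearby.
His metric is a product, so it has planes of zero curvature at every point.
We know of no earlier example with positive curvature around a closed flat of dimension at least three.

\parit{Perturbations along flats.}
By the Gauss--Bonnet formula, curvature along a flat torus cannot be increased to first order; see \cite{strake}.
Products of Killing forms appear as perturbations of product metrics in \cite{BDS} and \cite{cheeger}.
Brendle and Hung \cite{BH} obtained positive curvature on $\mathbb S^2\times\mathbb S^2$ by a higher order perturbation.
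Their second variation is positive away from one flat two-torus, which already points towards Theorem~\ref{thm:torus}.

We borrow the general scheme from \cite{BH} and its sequels \cite{GFL,LQ}: gain curvature at second order, minimize over nearby planes, and even out the gain by a correction term.
Separating contributions by their frequencies is a standard device in constructions of Nash type.
The proofs below do not rely on any of these papers.

\section{Positive models}\label{sec:models}

Let $t\in\RR^N$ and $x\in\RR^l$ be the coordinates on $\RR^N\times\RR^l$; set $e_a=\partial/\partial x_a$.
A \emph{model} is a symmetric tensor
\[
q=\sum G_{ab}\,dx_a\,dx_b+\sum G'_{abi}\,x_a\,dx_b\,dt_i+\sum G''_{abij}\,x_ax_b\,dt_i\,dt_j
\]
whose coefficients are smooth periodic functions of $t$, with $(G_{ab})$ positive definite.

Fix a point and two vectors $U_1=(X_1,\xi_1)$ and $U_2=(X_2,\xi_2)$, extended as constant fields.
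Denote by $\partial_1,\partial_2$ the derivatives along them, and by $\partial$ the differential along the plane they span.
All tensors will be evaluated on $U_1,U_2$.
In particular a 2-form is treated as a number:
\[
\alpha\wedge\beta=\alpha(U_1)\beta(U_2)-\alpha(U_2)\beta(U_1).
\]
We write $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$.
For symmetric tensors set
\begin{align*}
[A,B]&=A_{11}B_{22}+A_{22}B_{11}-2A_{12}B_{12},\\
[\partial^2,B]&=\partial_1^2B_{22}+\partial_2^2B_{11}-2\partial_1\partial_2B_{12}.
\end{align*}
For any four 1-forms we have
\begin{gather}
2[\alpha\beta,\gamma\eta]=(\alpha\wedge\gamma)(\beta\wedge\eta)+(\alpha\wedge\eta)(\beta\wedge\gamma),\label{eq:bracket}\\
(\alpha\wedge\beta)(\gamma\wedge\eta)-(\alpha\wedge\gamma)(\beta\wedge\eta)+(\alpha\wedge\eta)(\beta\wedge\gamma)=0.\label{eq:plucker}
\end{gather}

Let $\Gamma_k(g)$ be the Christoffel symbols of the first kind, viewed as symmetric tensors; they are linear in $g$.
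The coordinate formula for curvature reads
\begin{equation}\label{eq:curv}
\langle R(U_1,U_2)U_2,U_1\rangle=-\tfrac12[\partial^2,g]-\tfrac12\sum g^{jk}[\Gamma_j(g),\Gamma_k(g)].
\end{equation}
For a model $q$ set
\[
K(q)=-\tfrac12[\partial^2,q]-\tfrac12\sum G^{ab}[\Gamma_a(q),\Gamma_b(q)],
\]
where $a,b$ run over the $x$-coordinates only.
This is a quadratic form in $(x,\xi_1,\xi_2)$.

\begin{definition}
A model $q$ is \emph{positive} if $K(q)$ is positive definite for all $t$ and all linearly independent $X_1,X_2\in\RR^N$.
\end{definition}

A change of basis $U_1,U_2$ multiplies $K(q)$ by the square of its determinant.
So it is enough to check orthonormal $X_1,X_2$.

\begin{proposition}\label{prop:transplant}
Assume there is a positive model $q$ on $\RR^N\times\RR^l$.
Then properties 1--3 of Theorem~\ref{thm:main} can be achieved, with this $l$, for any $M$ as in the theorem which admits a smooth immersion into $\RR^N/\ZZ^N$.
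\end{proposition}

\parit{Proof.}
Let $\varphi$ be an immersion of $M$ into the period torus of $q$.
For a positive integer $\lambda$, let $q^\lambda$ be the pullback of $q$ by $(p,x)\mapsto(\lambda\varphi(p),x)$.
Near $M\times\{0\}$ consider the metric
\[
g=g_M+q^\lambda-\Lambda|x|^2|dx|^2.
\]
The map $x\mapsto-x$ is an isometry, which gives property 1.
Set
\[
\Phi=\langle R(U_1,U_2)U_2,U_1\rangle-\kappa\,|U_1\wedge U_2|_g^2,
\]
and let $\Phi_M\ge0$ be the same expression for $X_1,X_2$ in $M$.

First assume that $X_1,X_2\in\mathrm T_pM$ are orthonormal.
Apply \eqref{eq:curv} in normal coordinates of $M$ at $p$.
The Christoffel symbols of $g_M$ vanish at $p$.
Those of $q^\lambda$ are linear in $(x,\xi)$ for the $x$-coordinates, and quadratic for the coordinates of $M$.
Hence
\[
\Phi=\Phi_M+K(q^\lambda)-\kappa\,(q^\lambda_{11}+q^\lambda_{22})+O(|x|^4+|\xi|^4),
\]
where only the last term depends on $\Lambda$.

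Stretch the normal coordinates by $\lambda$ and write $\xi=\lambda\xi'$.
Then $U_i$ becomes $\lambda(X_i,\xi_i')$, and $\lambda\varphi$ becomes the map $y\mapsto\lambda\varphi(y/\lambda)$.
Its differential at $0$ is $d\varphi$, and its second and third derivatives are $O(1/\lambda)$.
Therefore the quadratic part of $\Phi$ equals
\[
\lambda^4\Bigl(K(q)+O(1/\lambda)\cdot(|x|^2+|\xi'|^2)\Bigr),
\]
where $K(q)$ is evaluated on the vectors $(d\varphi X_i,\xi_i')$.
By compactness, we can fix $\lambda$ so that this quadratic part is at least $2c(|x|^2+|\xi|^2)$ for some $c>0$.
So, for any fixed $\Lambda$,
\begin{equation}\label{eq:near}
\Phi\ge c(|x|^2+|\xi|^2)\quad\text{for all small }x,\xi.
\end{equation}

Now let $x=0$ and let $U_1,U_2$ be arbitrary.
Since $\Phi$ is even in $\xi$, we have $\Phi=\Phi_M+\Phi_2+\Phi_4$, where the index is the degree in $\xi$.
For orthonormal $X_1,X_2$ we have just shown that
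\[
\Phi_2\ge 2c\,|X_1\otimes\xi_2-X_2\otimes\xi_1|^2.
\]
Both sides scale in the same way under a change of basis.
So the inequality holds for independent $X_1,X_2$, and by continuity for all.
The last term of $g$ contributes $2\Lambda|\xi_1\wedge\xi_2|^2$ to $\Phi_4$, so we can fix $\Lambda$ such that $\Phi_4\ge|\xi_1\wedge\xi_2|^2$.
It follows that at $x=0$ all planes not tangent to $M$ have curvature $>\kappa$.

The planes covered by \eqref{eq:near} form an open neighborhood of the set of planes tangent to $M$.
The remaining planes at $x=0$ form a compact set, on which the curvature exceeds $\kappa$.
Hence properties 2 and 3 hold if $D^l$ is small.
\qeds

\section{The product of spheres}\label{sec:product}

From now on $X_1,X_2\in\RR^N$ are orthonormal.
For a 1-form $\eta$ set $|\eta|^2=|\eta(U_1)|^2+|\eta(U_2)|^2$.
Note that
\begin{equation}\label{eq:squares}
|\eta|^2=\sum_i|dt_i\wedge\eta|^2.
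\end{equation}

Assign to each coordinate $x_a$ an index $i(a)$ and set
\[
\ell_a=dt_{i(a)},\qquad w_a=\ell_a\wedge dx_a,\qquad q_0=\sum_a(dx_a^2-x_a^2\ell_a^2).
\]
This is the model of a product of unit spheres.
We have $\Gamma_a(q_0)=x_a\ell_a^2$ and $K(q_0)=\sum w_a^2=|w|^2$.

Let $q_0+h$ be another model.
Set
\[
\Theta_a(h)=\Gamma_a(h)-\sum_bh(e_a,e_b)\,x_b\ell_b^2 .
\]
Then $\Gamma_a(q_0+h)=\sum_bG_{ab}\,x_b\ell_b^2+\Theta_a(h)$, and we get the exact formula
\begin{equation}\label{eq:exact}
K(q_0+h)=|w|^2+\DD h-\tfrac12\sum G^{ab}[\Theta_a(h),\Theta_b(h)],
\end{equation}
where $\DD$ is the linear operator
\[
\DD h=-\tfrac12[\partial^2,h]-\sum[x_a\ell_a^2,\Theta_a(h)]-\tfrac12\sum h(e_a,e_b)[x_a\ell_a^2,x_b\ell_b^2].
\]

Consider 1-forms $\alpha=\sum F_a(t)\,dx_a+\sum F_{ai}(t)\,x_a\,dt_i$.
Let $\iota_a$ denote contraction with $e_a$.
Define a bilinear form $\nabla\alpha$ and a 1-form $\nabla d\alpha$ on our plane by
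\[
\nabla\alpha=\partial\alpha-\sum\alpha(e_a)\,x_a\ell_a^2,
\qquad
\nabla d\alpha=\partial(d\alpha)-\sum x_a(\ell_a\wedge\iota_ad\alpha)\,\ell_a .
\]
The skew part of $\nabla\alpha$ is $\frac12d\alpha$.
Denote its symmetric part by $S\alpha$.

\begin{lemma}\label{lem:product}
For any two such forms $\alpha$ and $\theta$,
\begin{align*}
\Theta_a(2\alpha\theta)&=\theta(e_a)\,S\alpha+\alpha(e_a)\,S\theta-\theta\,\iota_ad\alpha-\alpha\,\iota_ad\theta,\\
\DD(2\alpha\theta)&=[S\alpha,S\theta]-\tfrac32\,d\alpha\cdot d\theta-\nabla d\alpha\wedge\theta-\nabla d\theta\wedge\alpha.
\end{align*}
\end{lemma}

\parit{Proof.}
Let $S^0\alpha$ be the symmetric part of $\partial\alpha$.
The Leibniz rule gives
\begin{align*}
\Gamma_a(2\alpha\theta)&=\theta(e_a)\,S^0\alpha+\alpha(e_a)\,S^0\theta-\theta\,\iota_ad\alpha-\alpha\,\iota_ad\theta,\\
-\tfrac12[\partial^2,2\alpha\theta]&=[S^0\alpha,S^0\theta]-\tfrac32\,d\alpha\cdot d\theta-\partial(d\alpha)\wedge\theta-\partial(d\theta)\wedge\alpha.
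\end{align*}
It remains to substitute $S^0\alpha=S\alpha+\sum\alpha(e_a)x_a\ell_a^2$, do the same for $\theta$, and apply \eqref{eq:bracket}.
\qeds

Let $s\in(0,1]$ be a small parameter.
We use forms of two kinds.

\begin{itemize}
\item A \emph{Killing form} of the coordinate $x_a$ is $\alpha=u\,dx_a-u'x_a\ell_a$, where $u$ is $\cos t_{i(a)}$ or $\sin t_{i(a)}$.
Since $u''=-u$, we have
\begin{equation}\label{eq:killing}
S\alpha=0,\qquad d\alpha=2u'w_a,\qquad \iota_ad\alpha=-2u'\ell_a,\qquad \nabla d\alpha=-2uw_a\ell_a.
\end{equation}
Also $\ell_a\wedge\alpha=uw_a$.
\item A \emph{small form} is $s^2x_a\,dt_i$, for any $a$ and $i$.
\end{itemize}

Errors will be measured by the norm
\[
\sigma^2=\sum_a\bigl(|dx_a|^2+x_a^2|\ell_a|^2+s^4x_a^2\bigr).
\]
The last term makes it positive definite even on the planes where $\ell_a$ vanishes.
Note that $|w|\le\sigma$.
The constants in $O(\cdot)$ never depend on $s$, on the point, or on the vectors.
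We write $A\approx B$ if
\[
A-B=O(|w|\sigma+s\sigma^2).
\]

Forms of both kinds are $O(\sigma)$.
The quantities $S\eta$, $d\eta$ and $\nabla d\eta$ are $O(|w|)$ if $\eta$ is Killing, and $O(s^2\sigma)$ if $\eta$ is small.
So these forms behave as if they were parallel:

\begin{lemma}\label{lem:parallel}
Let each of $\eta,\eta'$ be a Killing or a small form, and let $F(t)$ be a smooth periodic function.
Then
\[
\Theta_a(F\eta\eta')=O(\sigma)\qquad\text{and}\qquad\DD(F\eta\eta')\approx-\tfrac12[\partial^2F,\eta\eta'].
\]
\end{lemma}

\parit{Proof.}
Apply Lemma~\ref{lem:product} to $\eta$ and $\theta=F\eta'$.
We have $S\theta=F\,S\eta'+dF\,\eta'$, and for a vector $V$ in the plane
\[
\nabla d\theta(V)=F\,\nabla d\eta'(V)+dF(V)\,d\eta'+dF\wedge\nabla_V\eta'+(\partial_VdF)\wedge\eta'.
\]
Only the last term survives in $\DD(2\eta\theta)$ up to $\approx$.
Its contribution is $-[\partial^2F,\eta\eta']$.
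\qeds

\section{Links and the two-torus}\label{sec:links}

Group the coordinates $x_a$ into vectors $x_c\in\RR^d$, called \emph{modes}.
All coordinates in a mode have the same index $i(c)$ and the same form $\ell_c$.
Consider the $\CC^d$-valued form
\[
\alpha_c=e^{\ii t_{i(c)}}(dx_c-\ii x_c\ell_c).
\]
Its real components are the Killing forms of the mode.
Note that
\begin{equation}\label{eq:norms}
\sigma^2=\sum_c|\alpha_c|^2+s^4|x|^2,\qquad |w|^2=\sum_c|\ell_c\wedge\alpha_c|^2.
\end{equation}
Denote by $\langle\ ,\ \rangle$ the real scalar product on $\CC^d$.
Let $\nu>0$ be a small rational number.

\begin{definition}
A \emph{link} $L$ consists of a mode $e$, called its \emph{host}, a positive rational number $n_L$, and a $\CC^d$-valued form $\beta_L$ of one of two kinds:
\begin{itemize}
\item $\beta_L=B_L^{\top}\alpha_c$, where $B_L$ is a real-linear operator on $\CC^d$ and $c\ne e$ is a mode, called the \emph{guest} of $L$;
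\item $\beta_L=s^2x_c\,dt_r$ for some $c$ and $r$; such a link has no guest.
\end{itemize}
The tensor of the link is
\[
h_L=2\bigl\langle\beta_L,\ e^{-\ii\nu n_Lt_{i(e)}}\alpha_e\bigr\rangle.
\]
\end{definition}

Set $\ell_L=\ell_e$.
If $L$ has a guest $c$, set also
\[
b_L=B_L\bigl(e^{-\ii\nu n_Lt_{i(e)}}\alpha_e\bigr),\qquad
\tilde b_L=B_L\bigl(\ii e^{-\ii\nu n_Lt_{i(e)}}\alpha_e\bigr),
\]
so that $h_L=2\langle\alpha_c,b_L\rangle$.
Given a finite collection of links, define
\begin{equation}\label{eq:Q}
\QQ=\sum_Ln_L\,|\ell_L\wedge\beta_L|^2
+\sum_c\ \sum_{\substack{L\ne L'\\ \text{with guest }c}}n_L\,\bigl\langle\ell_c\wedge\tilde b_L,\ \ii\,\ell_L\wedge b_{L'}\bigr\rangle.
\end{equation}
The first sum is the gain.
The second, taken over ordered pairs, is the interaction.

\begin{proposition}\label{prop:links}
Assume that links with a common host have different numbers $n_L$.
Assume also that
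\[
\QQ+|w|^2\ge c_0\sigma^2
\]
everywhere, with $c_0>0$ independent of $\nu$ and $s$.
Then there is a positive model on $\RR^N\times\RR^l$ whose coefficients are trigonometric polynomials.
\end{proposition}

\parit{Proof.}
Set $h=\sum h_L$.
The model will be $q_0+sh+s^2k$, where $k$ is a sum of terms $F\eta\eta'$ as in Lemma~\ref{lem:parallel}.
We choose $\nu$ first and $s$ second.
Accordingly, all constants may depend on $\nu$, except those in $O(\nu^2\sigma^2)$.

\parit{Step 1: the first variation.}
In real components, $h$ is a sum of terms $2f\eta\alpha$.
Here $\alpha=v\,dx_b-v'x_b\ell_b$ is a Killing form of the host,
$f$ is a constant multiple of the sine or cosine of $\nu n_Lt_{i(b)}$,
and $\eta$ is a Killing form of the guest or a small form.
For $\theta=f\alpha$ and $\psi=2fv'+f'v$ we get
\[
S\theta=df\,\alpha,\qquad d\theta=\psi w_b,\qquad \iota_bd\theta=-\psi\ell_b,\qquad \nabla d\theta=\psi'w_b\ell_b,
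\]
where $\psi'=-2fv+3f'v'+f''v$.

Fix a coordinate $x_a$ and write $\ell=\ell_a$.
List all terms of $h$ which contain a Killing form of $x_a$ as
\[
2f_\mu\,\eta_\mu\,(u_\mu\,dx_a-u_\mu'x_a\ell).
\]
Call $\mu$ a \emph{host term} or a \emph{guest term} according to the role of $x_a$ in the link.
\begin{itemize}
\item For a host term, $df_\mu=f_\mu'\ell$.
\item For a guest term, $\eta_\mu$ is a Killing form of some coordinate $x_b$, and $f_\mu$ depends on $t_{i(b)}$ only.
In particular $df_\mu\wedge\eta_\mu=O(|w|)$.
\end{itemize}
Set
\[
A=\sum u_\mu f_\mu\eta_\mu,\qquad A'=\sum u_\mu'f_\mu\eta_\mu .
\]
Lemma~\ref{lem:product} and \eqref{eq:killing} give
\begin{align*}
\Theta_a(h)&=2\ell A'+\sum u_\mu\,df_\mu\,\eta_\mu+O(s^2\sigma),\\
\DD h&=\sum_a r_aw_a+O(|w|^2+s^2\sigma^2),
\end{align*}
where
\[
r_a=2\,\ell\wedge A-\sum_{\text{host }\mu}(3u_\mu'f_\mu'+u_\mu f_\mu'')\,\ell\wedge\eta_\mu .
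\]

\parit{Step 2: completing the square.}
Set
\[
\hat w_a=w_a+\tfrac s2r_a,\qquad E_a=-\tfrac14r_a^2-\tfrac12[\Theta_a(h),\Theta_a(h)].
\]
The quantities $r_a$, $\Theta_a(h)$, $\Theta_a(k)$ are $O(\sigma)$, and $G^{ab}=\delta_{ab}+O(s)$.
So \eqref{eq:exact} gives
\[
K(q_0+sh+s^2k)=|\hat w|^2+s^2\Bigl(\sum E_a+\DD k\Bigr)+O(s|w|^2+s^3\sigma^2).
\]
We will find $k$ such that
\begin{equation}\label{eq:goal}
\sum E_a+\DD k\approx\nu\QQ+O(\nu^2\sigma^2).
\end{equation}
This is enough.
Indeed, fix $\nu$ so small that the right-hand side is at least $\frac12\nu c_0\sigma^2-\nu|w|^2$.
Since $|w|\le|\hat w|+O(s\sigma)$, we get
\[
K(q_0+sh+s^2k)\ge(1-Cs)\,|\hat w|^2+s^2\bigl(\tfrac12\nu c_0-Cs\bigr)\sigma^2 .
\]
For small $s$ this is positive definite.

\parit{Step 3: the terms of order zero in $\nu$.}
We keep $a$ fixed.
For two terms $\mu,\tau$ in the list set
\[
P_{\mu\tau}=f_\tau\,(\ell\wedge\eta_\mu)(df_\mu\wedge\eta_\tau).
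\]
Each derivative of $f_\mu$ brings a factor $\nu$.
Up to $\approx$ and $O(\nu^2\sigma^2)$, formula \eqref{eq:bracket} and Lemma~\ref{lem:parallel} give
\begin{align*}
-\tfrac14r_a^2&=-(\ell\wedge A)^2+3\sum_{\text{host }\mu}\sum_\tau u_\mu'u_\tau P_{\mu\tau},\\
-\tfrac12[\Theta_a(h),\Theta_a(h)]&=(\ell\wedge A')^2-2\sum_{\mu,\tau}u_\mu u_\tau'\,f_\tau[\ell\,\eta_\tau,\,df_\mu\,\eta_\mu],\\
\DD(A^2)&=(\ell\wedge A)^2-(\ell\wedge A')^2-2\sum_{\mu,\tau}(u_\mu u_\tau)'\,f_\tau[\ell\,df_\mu,\,\eta_\mu\eta_\tau].
\end{align*}
By \eqref{eq:bracket} and \eqref{eq:plucker}, the brackets take the following values, up to $\approx$:
\[
\begin{array}{c|cc}
&f_\tau[\ell\,\eta_\tau,\,df_\mu\,\eta_\mu]&f_\tau[\ell\,df_\mu,\,\eta_\mu\eta_\tau]\\[2pt]\hline
\text{host }\mu&-\frac12P_{\mu\tau}&P_{\mu\tau}\\[2pt]
\text{guest }\mu&-P_{\mu\tau}&\frac12P_{\mu\tau}
\end{array}
\]
Let $W_{\mu\tau}=u_\mu'u_\tau-u_\mu u_\tau'$; these Wronskians are constant.
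Adding the three lines, we get
\begin{equation}\label{eq:wronskian}
E_a+\DD(A^2)\approx\sum_{\text{host }\mu}\sum_\tau W_{\mu\tau}P_{\mu\tau}-\sum_{\text{guest }\mu}\sum_\tau W_{\mu\tau}P_{\mu\tau}+O(\nu^2\sigma^2).
\end{equation}
Include $A^2$ in $k$, for every $a$.

\parit{Step 4: a host term with a guest term.}
Let $\mu$ be a host term and $\tau$ a guest term.
The pairs $(\mu,\tau)$ and $(\tau,\mu)$ contribute $W_{\mu\tau}(P_{\mu\tau}+P_{\tau\mu})$ to \eqref{eq:wronskian}.
Let $F_\mu$ be a periodic primitive of $f_\mu$.
Then
\[
\partial^2(F_\mu f_\tau)=f_\tau\,\ell\,df_\mu+2f_\mu\,\ell\,df_\tau+F_\mu\,\partial^2f_\tau .
\]
Since $\tau$ is a guest term, $[\partial^2f_\tau,\eta_\mu\eta_\tau]\approx0$.
By the table above,
\[
[\partial^2(F_\mu f_\tau),\eta_\mu\eta_\tau]\approx P_{\mu\tau}+P_{\tau\mu}.
\]
By Lemma~\ref{lem:parallel}, this contribution is cancelled once we include $2W_{\mu\tau}F_\mu f_\tau\,\eta_\mu\eta_\tau$ in $k$.

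\parit{Step 5: two host terms.}
Such a pair contributes $W_{\mu\tau}f_\mu'f_\tau\,(\ell\wedge\eta_\mu)(\ell\wedge\eta_\tau)$.
The coefficient is a trigonometric polynomial in $t_{i(a)}$.
Write it as its mean value plus $\frac12F''$ with periodic $F$, and include $F\eta_\mu\eta_\tau$ in $k$.
By Lemma~\ref{lem:parallel}, this replaces the coefficient by its mean value.
The choice of $k$ is now complete.

\parit{Step 6: what is left.}
Let us sum over the coordinates of a mode $c$.
The real part of $\alpha_c$ has $u=\cos$ and the imaginary part has $u=\sin$.
The Wronskian of the pair $(\cos,\sin)$ is $-1$.
Hence $\sum W_{\mu\tau}z_\mu z'_\tau$ is the pairing $\langle z,\ii z'\rangle$ on $\CC^d$.

If $c$ is the host of $L$, then $h_L=2\langle\alpha_c,e^{\ii\nu n_Lt_{i(c)}}\beta_L\rangle$.
So a pair $L,L'$ of links with host $c$ contributes
\[
\nu n_L\bigl\langle e^{\ii\nu(n_L-n_{L'})t_{i(c)}}\,\ell_c\wedge\beta_L,\ \ell_c\wedge\beta_{L'}\bigr\rangle,
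\]
and Step 5 replaces the exponential by its mean value.
Only the pairs with $L=L'$ survive.
They give $\nu$ times the first sum in \eqref{eq:Q}.

If $c$ is the guest of $L$, then $h_L=2\langle\alpha_c,b_L\rangle$, and differentiating the rotating coefficient turns $b_L$ into $-\nu n_L\tilde b_L$.
So a pair $L,L'$ of links with guest $c$ contributes
\[
\nu n_L\bigl\langle\ell_c\wedge\tilde b_L,\ \ii\,\ell_L\wedge b_{L'}\bigr\rangle.
\]
For $L=L'$ this is $\approx0$, since $\ell_L\wedge b_L=O(|w|)$.
The other pairs give $\nu$ times the second sum in \eqref{eq:Q}.
This proves \eqref{eq:goal}.
\qeds

\parit{Proof of Theorem~\ref{thm:torus}.}
Take $N=2$, $d=1$ and modes $1,\dots,l$, with $\ell_1=dt_1$ and $\ell_c=dt_2$ for $c\ge2$.
For each $c$ take one link with guest $c$, with $B_L=1$ and $n_L=c$.
Its host is mode $2$ if $c=1$, and mode $1$ otherwise.

No two links have a common guest, so there is no interaction.
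Here $|\ell_c|=1$, and by \eqref{eq:squares} and \eqref{eq:norms}
\[
\QQ+|w|^2\ge\sum|\alpha_c|^2\ge\tfrac12\sigma^2 .
\]
It remains to apply Propositions~\ref{prop:links} and~\ref{prop:transplant}.
Taking $\varphi$ affine, we get a real-analytic metric.
\qeds

\section{Flats of higher dimension}\label{sec:higher}

In view of \eqref{eq:squares}, for $N\ge3$ each mode has to be the guest of several links, so we must deal with the interaction.
We arrange that it has full strength for only two links of each guest.

\begin{proposition}\label{prop:higher}
For any $N\ge3$ there is a positive model on $\RR^N\times\RR^l$ with $l=2N(N-1)(N-2)$.
\end{proposition}

\parit{Proof.}
Take $d=2$ and identify $\CC^2$ with the quaternions $\CC\oplus\CC\jj$.
Quaternions, including $\ii$, act by left multiplication.
The modes are the ordered triples $c=(i,j,k)$ of distinct indices in $\{1,\dots,N\}$, and $\ell_c=dt_i$.

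Let $\rho>0$ be a small rational number.
Each mode $(i,j,k)$ is the guest of the following links.
\[
\begin{array}{c|l|c|l}
\text{type}&\text{host}&n_L&B_L\\\hline
1&(j,i,k)&1&1\\
2&(k,i,j)&2&\rho^2\text{ if }j<k;\quad\rho^2\jj\text{ if }j>k\\
3&(p,i,j)\text{ for each }p\notin\{i,j,k\}&k\rho^2&\rho^3
\end{array}
\]
Besides, for each mode $c$ and each pair of indices $p,r$, take a link with $\beta_L=s^2x_c\,dt_r$ whose host has first index $p$.
Give these links distinct integer numbers $n_L\ge3$.
If $N\rho^2<1$, links with a common host have different $n_L$.

For $c=(i,j,k)$ set
\[
Y_c=|dt_j\wedge\alpha_c|,\qquad Y_c'=\rho^2|dt_k\wedge\alpha_c|,\qquad Y_c''=\rho^4|\alpha_c|.
\]
Since $\sum_{p,r}(dt_p\wedge dt_r)^2=2$, the gain in \eqref{eq:Q} is at least
\begin{equation}\label{eq:gain}
\sum_{c=(i,j,k)}\Bigl(Y_c^2+2Y_c'^2+\rho^8\!\!\sum_{p\notin\{i,j,k\}}\!\!|dt_p\wedge\alpha_c|^2\Bigr)+s^4|x|^2 .
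\end{equation}

Let us estimate the interaction.
If a link $L$ has guest $c=(i,j,k)$, then its host $e$ has second index $i$.
Therefore
\[
|\ell_c\wedge\tilde b_L|=|B_L|\,Y_e .
\]

\parit{Pairs of types $(1,2)$ and $(2,1)$.}
Set $e=(j,i,k)$ and $e'=(k,i,j)$.
Exactly two of these pairs $(L,L')$ have hosts $(e,e')$: the pair of type $(1,2)$ with guest $(i,j,k)$, and the pair of type $(2,1)$ with guest $(i,k,j)$.
Together they contribute
\[
\rho^2\bigl\langle dt_i\wedge\alpha_e,\ (z_1+2z_2)\,dt_j\wedge\alpha_{e'}\bigr\rangle,
\]
where $z_1,z_2$ are unit quaternions depending on $t$.
The factor $\jj$ is present for exactly one of the two guests, and all other factors are complex numbers.
So one of $z_1,z_2$ lies in $\CC$ and the other in $\CC\jj$.
Hence $|z_1+2z_2|=\sqrt5$, and the contribution is at least $-\sqrt5\,Y_eY_{e'}'$.

The map $e\mapsto e'$ is a permutation of the modes.
Since $5\le4\cdot\frac34\cdot\frac74$, we have
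\begin{equation}\label{eq:five}
Y_e^2+2Y_{e'}'^2-\sqrt5\,Y_eY_{e'}'\ge\tfrac14\bigl(Y_e^2+Y_{e'}'^2\bigr).
\end{equation}

\parit{The remaining pairs.}
Let $e$ and $e'$ be the hosts of $L$ and $L'$, and let $(i,j,k)$ be their guest.
The absolute value of the contribution is bounded as follows.
\begin{itemize}
\item Type $(1,3)$. Here $\ell_L=dt_j$ and $e'=(p,i,j)$, so the bound is $\rho^3\,Y_e\,|dt_j\wedge\alpha_{e'}|=\rho\,Y_eY_{e'}'$.
\item Type $(2,3)$. The bound is $2\rho^5\,Y_e\,|\alpha_{e'}|=2\rho\,Y_eY_{e'}''$.
\item $L$ has type $3$. The bound is $N\rho^5\,Y_e\,|\alpha_{e'}|=N\rho\,Y_eY_{e'}''$.
\end{itemize}

Finally, by \eqref{eq:squares},
\[
Y_c''^2\le|\ell_c\wedge\alpha_c|^2+Y_c^2+Y_c'^2+\rho^8\!\!\sum_{p\notin\{i,j,k\}}\!\!|dt_p\wedge\alpha_c|^2 .
\]
Together with \eqref{eq:gain}, \eqref{eq:five} and the bounds above, this gives
\[
\QQ+|w|^2\ge\bigl(\tfrac18-C\rho\bigr)\sum_c\bigl(Y_c^2+Y_c'^2+Y_c''^2\bigr)+s^4|x|^2,
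\]
where $C$ depends only on $N$.
For small $\rho$ the right-hand side is at least $\frac1{16}\rho^8\sigma^2$.
So Proposition~\ref{prop:links} applies.
\qeds

\parit{Proof of Theorem~\ref{thm:main}.}
By Whitney's theorem, $M$ immerses into $\RR^N$ with $N=2m$, and therefore into $\RR^N/\ZZ^N$.
Apply Propositions~\ref{prop:higher} and~\ref{prop:transplant}, and note that $l\le2N^3=16m^3$.
\qeds

\section{Comments and open problems}

\parbf{The normal bundle has to be curved.}
The following observation shows why multiply warped products cannot give property 3 of the main theorem for a flat torus.

\begin{proposition}\label{prop:normal}
Let $T^2$ be a flat of positive codimension in a Riemannian manifold.
Assume that near $T^2$ the curvature is at least $c\cdot\operatorname{dist}_{T^2}^2$ for some $c>0$.
Then the normal connection of $T^2$ is not flat.
\end{proposition}

\parit{Proof.}
Assume it is flat.
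Take Fermi coordinates built from local parallel normal frames.
Counting $x$ and $dx$ with degree one, the part of degree two of the metric is
\[
q=|dx|^2-\sum\langle H_{ij}x,x\rangle\,dt_i\,dt_j,
\]
where the $H_{ij}=H_{ji}$ are symmetric matrices.
As in Section~\ref{sec:models}, $K(q)$ is the quadratic part of the curvature.
Take $X_i=\partial/\partial t_i$.

At $x=0$, the inequality $K(q)\ge0$ says that the first of the matrices
\[
\begin{pmatrix}H_{22}&-H_{12}\\-H_{12}&H_{11}\end{pmatrix},\qquad
\begin{pmatrix}H_{11}&H_{12}\\H_{12}&H_{22}\end{pmatrix}
\]
is nonnegative.
The second is orthogonally conjugate to it.
So their product has nonnegative trace; that is, $\operatorname{tr}H_{12}^2\le\operatorname{tr}H_{11}H_{22}$.

At $\xi=0$, the trace of $K(q)$ as a form in $x$ is
\[
\operatorname{tr}(H_{12}^2-H_{11}H_{22})+\tfrac12[\partial^2,\operatorname{tr}H].
\]
Its integral over $T^2$ is nonpositive, whereas $K(q)\ge c|x|^2$; a contradiction.
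\qeds

\parbf{Codimension.}
Our construction surrounds $T^m$, $m\ge3$, by positive curvature in codimension $2m(m-1)(m-2)$.
We made no attempt to optimize this number.

\begin{question}
What is the least $l$ such that $T^m\times D^l$ has a metric in which $T^m\times\{0\}$ is a flat and all other points have positive curvature?
\end{question}

\parbf{Closed manifolds.}
The main theorem is local.
It shows that, in large codimension, any restriction on a totally geodesic zero set of an almost positively curved manifold has to come from a global argument.
We do not know whether there are such restrictions.

\begin{question}
Is every closed nonnegatively curved manifold a totally geodesic submanifold of a closed manifold of larger dimension in which all other planes have positive curvature?
\end{question}

\begin{thebibliography}{99}

\bibitem{BDS} J.-P. Bourguignon, A. Deschamps, P. Sentenac,
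\textit{Conjecture de H. Hopf sur les produits de vari\'et\'es},
Ann. Sci. \'Ecole Norm. Sup. (4) 5 (1972), 277--302.

\bibitem{BH} S. Brendle, P.-K. Hung,
\textit{A metric on $S^2\times S^2$ with positive sectional curvature},
arXiv:2608.19068.

\bibitem{burago} D. Burago,
\textit{An isolated totally geodesic flat torus in nonnegative curvature},
arXiv:2611.39260.

\bibitem{cheeger} J. Cheeger,
\textit{Some examples of manifolds of nonnegative curvature},
J. Differential Geom. 8 (1973), 623--628.

\bibitem{GFL} S. Guo, E. X. Fang, J. Lu,
\textit{A metric with positive sectional curvature on $S^3\times S^3$},
arXiv:2609.11980.

\bibitem{LQ} Y. Liu, Q. Qian,
\textit{Almost positive sectional curvature with a two-dimensional exceptional set},
arXiv:2612.38477.

\bibitem{PP} D. Panov, A. Petrunin,
\textit{Sweeping out sectional curvature},
Geom. Topol. 18 (2014), 617--631.

\bibitem{perelman} G. Perelman,
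\textit{Proof of the soul conjecture of Cheeger and Gromoll},
J. Differential Geom. 40 (1994), 209--212.

\bibitem{PW} P. Petersen, F. Wilhelm,
\textit{Examples of Riemannian manifolds with positive curvature almost everywhere},
Geom. Topol. 3 (1999), 331--367.

\bibitem{strake} M. Strake,
\textit{Curvature increasing metric variations},
Math. Ann. 276 (1987), 633--641.

\bibitem{wilking} B. Wilking,
\textit{Manifolds with positive sectional curvature almost everywhere},
Invent. Math. 148 (2002), 117--141.

\end{thebibliography}

\end{document}
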